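# Non-idempotent intersection types and strong normalisation, by generating series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bernadet and Graham-Lengrand that non-idempotent intersection types characterise strong normalisation and measure longest reductions exactly. One argument covers the pure $\lambda$-calculus and the explicit substitution calculi $\lambda S$ and $\lambda lxr$.

We collect the typing trees of a term into a formal series. Substitution of terms becomes substitution of series, and each reduction rule becomes an identity or an inequality between series. A single induction then computes the series of optimal trees. Completeness and the exact measure are read off its closed form.

## 1. Introduction

Intersection types [CD78] allow a term to carry several types at once, and they characterise strong normalisation. If $A\cap A$ is kept distinct from $A$, typing trees also record how long a computation takes [dC18]. Bernadet and Graham-Lengrand [BG13] developed this idea for longest reductions in three calculi.

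Let $\ell(M)$ be the supremum, over all reductions from $M$, of the number of $\beta$-steps (of $\mathsf B$-steps, in the explicit calculi). Their main result takes the following form, with the definitions of Section 2.

**Theorem 1.** *Let $M$ be a term of $\lambda$, $\lambda S$ or $\lambda lxr$.*

1. *$M$ is typable if and only if it is strongly normalising. If a tree for $M$ has $n$ uses of (App), then $\ell(M)\le n$.*
2. *If $M$ is strongly normalising, it has a principal tree. If that tree has degree $d$, then every optimal tree for $M$, principal or not, has exactly $n=\ell(M)+d$ uses of (App).*
3. *In $\lambda S$, for such a term, $\ell(M)$ is attained using only the rules $\mathsf B$ and $\mathsf S$, and $d$ is the number of applications in any $\mathsf B,\mathsf S$-normal form of $M$.*

**Earlier proofs.** The proof in [BG13] transforms typing trees forwards and backwards along reductions, and tracks optimality and principality throughout. It obtains the measure for $\lambda$ through a simulation in $\lambda S$ and postponement of erasure.

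The simplest exact treatment we know is that of Accattoli, Graham-Lengrand and Kesner [AGK18]. It measures the maximal strategy of the pure calculus in a system with extra type constants. It uses substitution and anti-substitution lemmas, subject reduction, subject expansion, and lemmas on the typings of normal and neutral terms. Related results are in [BKV17] for the qualitative statement, [dCT16] for linear logic, and [GILL12] for explicit resource control.

**A proof by calculation.** We handle all the trees of a term at once, so no tree has to be split or rebuilt. The $\beta$-rule reduces to the fact that substitution into a series preserves sums and products. Completeness and the measure both come from one formula: up to a fixed factor, the optimal trees of a strongly normalising term have generating series
$$t^{b}\,\big((t+u)s\big)^{a}.$$
The induction proving this formula also builds a reduction with $b$ steps, and one monomial of the formula shows that none has more. We need no prior maximality theorem for a strategy, no confluence, no postponement and no translation between calculi.

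Several ingredients are borrowed. Reading terms as power series goes back to Girard [Gir88]; see also the weighted relational models of [LMMP13]. Our two kinds of arrows follow the consuming and persistent types of Kesner and Vial [KV20], which refine the constants of [AGK18]. Our case analysis for $\lambda$ is that of the perpetual strategy [RSSX99]. The contribution is the calculation that combines them.

**Scope.** For $\lambda lxr$, [BG13] only outlines completeness, and states the measure for a modified calculus that it does not fully specify. We prove both for $\lambda lxr$ itself. Three printed definitions need correcting, as explained in Remarks 2 and 4. The one external result we use is termination of $\lambda lxr$ without its rule $\mathsf B$ [KL07], which [BG13] also uses. We do not revisit their filter models.

**Structure of the paper.** Section 2 recalls the calculi and the typing system, and Section 3 defines the series. Sections 4 and 5 prove Soundness and Completeness. Section 6 extracts the exact measure. An appendix proves termination of substitution in $\lambda S$.

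## 2. The calculus

### 2.1. Terms

The three calculi are fragments of the grammar
$$M,N::=x\mid \lambda x.M\mid MN\mid M[x:=N]\mid W_x(M)\mid C_x^{y,z}(M).$$
The explicit substitution $M[x:=N]$ binds $x$ in $M$, and is *void* if $x\notin fv(M)$. The contraction $C_x^{y,z}(M)$ binds $y$ and $z$, and turns their occurrences into one of $x$. The weakening $W_x(M)$ adds an occurrence of $x$. Bound variables are always chosen fresh. Reduction is allowed in every context and is taken modulo the equations $\equiv$.

**The pure $\lambda$-calculus** has the first three constructors and the rule $\beta$: $(\lambda x.M)N\to M\{x:=N\}$.

**The calculus $\lambda S$** has the first four constructors and these rules. We write $\mathsf S$ for $\mathsf S_1,\dots,\mathsf S_7$.
$$\begin{array}{lll}
\mathsf B&(\lambda x.M)N\to M[x:=N]\\
\mathsf W&y[x:=N]\to y&y\ne x\\
\mathsf S_1&x[x:=N]\to N\\
\mathsf S_2&(M_1M_2)[x:=N]\to M_1[x:=N]\;M_2[x:=N]&x\in fv(M_1),\ x\in fv(M_2)\\
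\mathsf S_3&(M_1M_2)[x:=N]\to M_1\;(M_2[x:=N])&x\notin fv(M_1),\ x\in fv(M_2)\\
\mathsf S_4&(M_1M_2)[x:=N]\to M_1[x:=N]\;M_2&x\notin fv(M_2)\\
\mathsf S_5&(\lambda y.M)[x:=N]\to\lambda y.M[x:=N]\\
\mathsf S_6&M_1[y:=M_2][x:=N]\to M_1[x:=N][y:=M_2[x:=N]]&x\in fv(M_1),\ x\in fv(M_2)\\
\mathsf S_7&M_1[y:=M_2][x:=N]\to M_1[y:=M_2[x:=N]]&x\notin fv(M_1),\ x\in fv(M_2)\\
&M[y:=R][x:=N]\equiv M[x:=N][y:=R]&x\notin fv(R),\ y\notin fv(N)
\end{array}$$

**The calculus $\lambda lxr$** [KL07] consists of the *linear* terms: each free variable occurs once, and each bound variable has exactly one occurrence in its scope. It has $\mathsf B$, the rules $\mathsf S$ (of which $\mathsf S_2,\mathsf S_6$ never apply), the equation above, and the following rules.
$$\begin{array}{lll}
\mathsf{SW}&W_y(M)[x:=N]\to W_y(M[x:=N])&y\ne x\\
\mathsf D&C_x^{y,z}(M)[x:=N]\to C_X^{Y,Z}(M[y:=N_1][z:=N_2])\\
\mathsf{WAbs}&\lambda x.W_y(M)\to W_y(\lambda x.M)&y\ne x\\
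\mathsf{WApp1}&W_y(M)\,N\to W_y(MN)\\
\mathsf{Cross}&C_w^{y,z}(W_x(M))\to W_x(C_w^{y,z}(M))&x\ne y,z\\
\mathsf{CAbs}&C_w^{y,z}(\lambda x.M)\to\lambda x.C_w^{y,z}(M)\\
\mathsf{CApp1}&C_w^{y,z}(MN)\to C_w^{y,z}(M)\,N&y,z\in fv(M)\\
\mathsf{CApp2}&C_w^{y,z}(MN)\to M\,C_w^{y,z}(N)&y,z\in fv(N)\\
\mathsf{CSubs}&C_w^{y,z}(M[x:=N])\to M[x:=C_w^{y,z}(N)]&y,z\in fv(N)\\ \hline
\mathsf W&W_x(M)[x:=N]\to W_{fv(N)}(M)\\
\mathsf{WApp2}&M\,W_y(N)\to W_y(MN)\\
\mathsf{WSubs}&M[x:=W_y(N)]\to W_y(M[x:=N])\\
\mathsf{Merge}&C_w^{y,z}(W_y(M))\to M\{z:=w\}
\end{array}$$
In $\mathsf D$, the list $X$ enumerates $fv(N)$, and $N_1,N_2$ are copies of $N$ on fresh lists $Y,Z$. Further equations commute two weakenings, commute two independent contractions, and state
$$C_x^{y,z}(M)\equiv C_x^{z,y}(M),\qquad C_w^{x,v}(C_x^{z,y}(M))\equiv C_w^{x,y}(C_x^{z,v}(M)),$$
$$C_w^{y,z}(M)[x:=N]\equiv C_w^{y,z}(M[x:=N])\qquad(w\ne x).$$
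Reduction in $\lambda lxr$ preserves linearity and free variables.

**Remark 2.** In [BG13] the last equation is also printed as a reduction rule, which would loop modulo the equation. As in [KL07], we take it only as an equation.

**Lemma 3 (Termination without $\mathsf B$).** *In $\lambda S$ and in $\lambda lxr$, every infinite reduction has infinitely many $\mathsf B$-steps.*

*Proof.* For $\lambda lxr$, this is the theorem of [KL07] that the system $xr$, made of all the rules except $\mathsf B$, terminates modulo the equations. For $\lambda S$, see Appendix A. ∎

### 2.2. Types and typing judgements

With $\tau$ ranging over atoms, types are given by
$$F::=\tau\mid A\to F,\qquad A,B::=F\mid A\cap B,\qquad U,V::=A\mid\omega,$$
and $\omega$ is neutral for $\cap$. The *components* of $U$ are the multiset of $F$-types obtained by flattening its outer intersections. We write $A\subseteq U$ if the components of $U$ form a sub-multiset of those of $A$. Contexts map variables to $U$-types, almost all to $\omega$, and are intersected pointwise.

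$$\frac{}{x:F\vdash x:F}\,(\text{Var})\qquad
\frac{\Gamma,x:U\vdash M:F\quad A\subseteq U}{\Gamma\vdash\lambda x.M:A\to F}\,(\text{Abs})\qquad
\frac{\Gamma\vdash M:A\to F\quad\Delta\vdash N:A}{\Gamma\cap\Delta\vdash MN:F}\,(\text{App})$$

$$\frac{\Gamma\vdash M:A\quad\Delta\vdash M:B}{\Gamma\cap\Delta\vdash M:A\cap B}\,(\text{Inter})\qquad
\frac{\Gamma\vdash N:A\quad\Delta,x:U\vdash M:F\quad U\in\{A,\omega\}}{\Gamma\cap\Delta\vdash M[x:=N]:F}\,(\text{Subst})$$

$$\frac{\Gamma,x:U,y:V_1,z:V_2\vdash M:F}{\Gamma,x:U\cap(V_1\cap V_2)\vdash C_x^{y,z}(M):F}\,(\text{Contraction})\qquad
\frac{\Gamma,x:U\vdash M:F}{\Gamma,x:U\cap A\vdash W_x(M):F}\,(\text{Weakening})$$

A term is *typable* if it has an $A$-type. By induction on trees, if $\Gamma\vdash M:A$, then $\Gamma(x)\ne\omega$ exactly when $x\in fv(M)$.

### 2.3. Optimality and principality

Put $\delta^+(\tau)=\delta^-(\tau)=\delta^-(\omega)=0$ and
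$$\begin{aligned}
\delta^+(A\to F)&=\delta^-(A)+\delta^+(F),&\delta^+(A\cap B)&=\infty,\\
\delta^-(A\to F)&=1+\delta^+(A)+\delta^-(F),&\delta^-(A\cap B)&=\delta^-(A)+\delta^-(B).
\end{aligned}$$
The functions $\delta^+$ and $\delta^-$ are finite exactly on the types called $A^+$ and $U^{--}$ in [BG13]. On those types they count the arrows in negative position.

The type $A$ is *forgotten* in (Weakening), and in (Abs) or (Subst) when $U=\omega$. An instance of (Abs) *uses subsumption* if $U\ne\omega$ and $U$ has fewer components than $A$. The *penalty* $\mathrm{pen}(\pi)$ of a tree is $\infty$ if it uses subsumption. Otherwise it is the sum of $\delta^+(A)$ over its forgotten types.

The *degree* of a tree $\pi$ concluding $\Gamma\vdash M:A$ is
$$\delta(\pi)=\delta^+(A)+\textstyle\sum_x\delta^-(\Gamma(x))+\mathrm{pen}(\pi).$$
The tree is *optimal* if its degree is finite. It is *principal* if its degree is moreover least among the trees for $M$.

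**Remark 4.** These are the notions of [BG13], with two necessary corrections.

First, their text defines the degree by counting negative arrows, but their table adds $1$ at positive arrows. The table would give $n-d=-1$ for $\lambda x.x$, so we follow the text.

Second, we count the type introduced by (Weakening) as forgotten. This affects only $\lambda lxr$. Without it, the argument in $(\lambda x.W_x(y))\,((\lambda z.z)(\lambda z.z))$ can be typed once or twice with $\tau\to\tau$. This gives two trees of degree $0$, with $n=2$ and $n=3$.

## 3. Typing trees as series

### 3.1. Marked arrows

We mark each arrow as $\to_t$ or $\to_u$. Rule (Abs) introduces only $\to_t$, rule (App) accepts both, and $\delta^\pm$ ignore marks. Informally, $\to_u$ serves for applications that will never become redexes.

An ordinary tree is a marked tree whose marks are all $t$. Conversely, deleting marks gives an ordinary tree with the same degree and the same number of (App) rules. So it suffices to prove Theorem 1 for marked trees, which we use from now on.

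### 3.2. Series

Take commuting indeterminates $t,u,s$, and one indeterminate $x_F$ for each variable $x$ and $F$-type $F$. In a monomial, the exponent of $s$ may be $\infty$. A *series* is any set of monomials. Sum is union, and $pq=\{mm'\mid m\in p,\ m'\in q\}$. Thus $p+p=p$, and products distribute over arbitrary sums.

A *family* $P$ gives a series $P_F$ for each $F$. We write $P_U$ for the product of the $P_F$ over the components of $U$. We write $x$ for the family $(x_F)$, and $pP$ for the family $(pP_F)$.

The substitution $p\{x:=P\}$ replaces each $x_F$ by $P_F$. It preserves sums and products. The coefficient $\mathrm{cf}_{x,A}(p)$ is the set of monomials $m$ that contain no $x_F$ and satisfy $m\,x_A\in p$. If every monomial of $p$ contains some $x_F$, then grouping monomials by their $x$-part gives
$$\sum_A\mathrm{cf}_{x,A}(p)\,P_A=p\{x:=P\}.\tag{1}$$

### 3.3. Semantics of terms

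Let $\pi$ conclude $\Gamma\vdash M:A$, with $i(\pi)$ uses of (App) on $\to_t$ and $j(\pi)$ on $\to_u$. Its *weight* is
$$t^{i(\pi)}\,u^{j(\pi)}\,s^{\mathrm{pen}(\pi)}\,\textstyle\prod_x x_{\Gamma(x)}.$$
Let $[\![M]\!]_A$ be the set of weights of the trees giving $M$ the type $A$. Only (Inter) concludes an intersection, so $[\![M]\!]_{A\cap B}=[\![M]\!]_A[\![M]\!]_B$, in agreement with the notation for families. A free variable of $M$ appears in every monomial of $[\![M]\!]_A$, and any other variable appears in none.

Define
$$\varepsilon(M)=\sum_A s^{\delta^+(A)}[\![M]\!]_A,\qquad
[\![M]\!]^x=\begin{cases}[\![M]\!]&\text{if }x\in fv(M),\\ \varepsilon(x)[\![M]\!]&\text{otherwise.}\end{cases}$$
The series $\varepsilon(M)$ is the price of forgetting $M$. It will also enumerate the optimal trees of $M$.

**Lemma 5 (Inductive characterisation).**
$$\begin{aligned}
[\![x]\!]&=x,&[\![MN]\!]_F&=\textstyle\sum_A\sum_{w\in\{t,u\}}w\,[\![M]\!]_{A\to_wF}\,[\![N]\!]_A,\\
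[\![W_x(M)]\!]&=\varepsilon(x)[\![M]\!],&[\![C_x^{y,z}(M)]\!]&=[\![M]\!]\{y:=x\}\{z:=x\},\\
[\![M[x:=N]]\!]&=[\![M]\!]^x\{x:=[\![N]\!]\},&[\![\lambda x.M]\!]_{A\to_tF}&=\mathrm{cf}_{x,A}\big((1+s^\infty\varepsilon(x))\,[\![M]\!]^x_F\big).
\end{aligned}$$
*At all other $F$-types, $[\![\lambda x.M]\!]$ is empty. In particular, $[\![M[x:=N]]\!]=\varepsilon(N)[\![M]\!]$ when the substitution is void.*

*Proof.* Each equation restates the corresponding typing rule. Only (Abs) needs comment.

If $x\in fv(M)$, the summand $1$ accounts for instances without subsumption. The summand $s^\infty\varepsilon(x)=\sum_Bs^\infty x_B$ accounts for those with surplus components $B$.

If $x\notin fv(M)$, note that $(1+s^\infty\varepsilon(x))\varepsilon(x)=\varepsilon(x)$, because $\delta^+$ is infinite on intersections. The right-hand side is then $s^{\delta^+(A)}[\![M]\!]_F$, as required. ∎

**Lemma 6 (Redexes).**

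1. $[\![(\lambda x.M)N]\!]=t\,(1+s^\infty\varepsilon(N))\,[\![M[x:=N]]\!]$.
2. *If $M,N$ are pure and $x\in fv(M)$, then $[\![M[x:=N]]\!]=[\![M\{x:=N\}]\!]$.*

*Proof.* Point 1 follows from Lemma 5 and (1).

For point 2, we show $[\![M\{x:=N\}]\!]=[\![M]\!]\{x:=[\![N]\!]\}$ for every pure $M$, by induction. Variables are immediate. For applications, substitution preserves sums and products. For $\lambda y.P$ with $y$ fresh, substitution fixes $\varepsilon(y)$, commutes with $\mathrm{cf}_{y,A}$, and does not change whether $y$ is free in the body. ∎

Call a rule or equation *conservative* if its two sides have the same free variables and the same series. By Lemma 5, this property persists in every context.

**Lemma 7 (Conservative rules).** *All the equations, the rules $\mathsf S$, and the rules of $\lambda lxr$ above the horizontal line are conservative.*

*Proof.* Free variables are preserved by inspection. For series, we use Lemma 5 in three ways.

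(i) Contractions and non-void substitutions act as substitutions of series. These distribute over the formulas for application and weakening, commute with abstraction over a fresh variable, and fix any series not containing their variable. This gives $\mathsf S_1$–$\mathsf S_5$ in the non-void case, $\mathsf{SW}$, $\mathsf{Cross}$, $\mathsf{CAbs}$, $\mathsf{CApp1}$ and $\mathsf{CApp2}$.

(ii) If $y\neq x$ does not occur in $P$, then $p\{y:=Q\}\{x:=P\}=p\{x:=P\}\{y:=Q\{x:=P\}\}$. This gives $\mathsf S_6$ and $\mathsf S_7$ (take $p=[\![M_1]\!]^y_F$), and $\mathsf{CSubs}$. Both sides of $\mathsf D$ substitute $[\![N]\!]$ for $y$ and $z$ in $[\![M]\!]$. Both sides of an equation on substitutions or contractions perform the same simultaneous substitution, on $[\![M]\!]$ multiplied by $\varepsilon(x)$ for each void binder $x$.

(iii) Weakenings and void substitutions multiply the family by a series. Such factors commute with each other. They pass through the function side of an application, and through any binder whose variable they do not contain. This gives $\mathsf S_4,\mathsf S_5$ in the void case, $\mathsf{WAbs}$, $\mathsf{WApp1}$ and the commutation of weakenings. ∎

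## 4. Soundness

Write $p\preceq q$ if, after setting $u=s=1$, every monomial of $p$ is a multiple of some monomial of $q$. This preorder is compatible with sums and products. Moreover $pq\preceq p\preceq p(1+q)$, and $tp\preceq tq$ implies $p\preceq q$. Families are compared pointwise.

**Lemma 8 (Monotonicity).** *For $e\in\{0,1\}$, the relation $[\![M]\!]\preceq t^e[\![M']\!]$ between terms is closed under contexts.*

*Proof.* Every $A$ has at least one component, so $[\![M]\!]_A\preceq t^e[\![M']\!]_A$. This settles application and weakening. Contraction renames indeterminates, which preserves divisibility.

By rule (Abs), at $u=s=1$ the monomials of $[\![\lambda x.M]\!]_{A\to_tF}$ are the $x$-free $m$ such that $m\,x_U\in[\![M]\!]_F$ for some $U$ with $A\subseteq U$. A divisor of $m\,x_U$ has the form $m'x_{U'}$, where $m'$ divides $m$ and $A\subseteq U'$. This settles abstraction.

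Finally, by Lemma 6(1), each of $t[\![M[x:=N]]\!]$ and $[\![(\lambda x.M)N]\!]$ is $\preceq$ the other. So explicit substitution follows from the previous cases. ∎

For a reduction step, let $e=1$ if it uses $\beta$ or $\mathsf B$, and $e=0$ otherwise.

**Theorem 9 (Subject Reduction).** *In each calculus, $M\to M'$ implies $[\![M]\!]\preceq t^e[\![M']\!]$.*

*Proof.* By Lemmas 7 and 8, it suffices to check the remaining rules at the root.

- *Pure $\lambda$-calculus.* By Lemma 6, $[\![(\lambda x.M)N]\!]\preceq t[\![M[x:=N]]\!]$. The family $[\![M[x:=N]]\!]$ is either $[\![M\{x:=N\}]\!]$ or, in the void case, $\varepsilon(N)[\![M]\!]\preceq[\![M]\!]$.
- *$\lambda S$.* Rule $\mathsf B$ is Lemma 6(1). Rule $\mathsf W$ drops the factor $\varepsilon(N)$.
- *$\lambda lxr$.* Rule $\mathsf B$ is as before. Rule $\mathsf{Merge}$ drops a factor $\varepsilon(w)$. Rules $\mathsf{WApp2}$ and $\mathsf{WSubs}$ replace factors $\varepsilon(y)^k$, with $k\ge1$, by $\varepsilon(y)$. Rule $\mathsf W$ replaces $\varepsilon(N)$ by $\prod_{v\in fv(N)}\varepsilon(v)$. We have $\varepsilon(N)\preceq\prod_v\varepsilon(v)$, since every monomial of $\varepsilon(N)$ contains every free variable of $N$. ∎

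**Theorem 10 (Soundness).** *If $\pi$ is a tree for $M$, then $\ell(M)\le i(\pi)$ and $M$ is strongly normalising.*

*Proof.* Passing to a subtree, assume that $\pi$ gives $M$ an $F$-type. If $M$ reduces to $M'$ with $k$ steps of $\beta$ or $\mathsf B$, then $[\![M]\!]_F\preceq t^k[\![M']\!]_F$. So $t^k$ divides the weight of $\pi$, and $k\le i(\pi)$. Strong normalisation follows, using Lemma 3 for the explicit calculi. ∎

## 5. Completeness

### 5.1. The series of optimal trees

Let $\sigma=1+s+s^2+\cdots$, so that $\sigma^2=\sigma$. Obtain $\overline p$ from $p$ by replacing every $x_F$ by $s^{\delta^-(F)}$, deleting the monomials containing $s^\infty$, and multiplying by $\sigma$. This operation preserves sums and products, and is unaffected by renaming variables. In expressions obtained from it, $s^\infty$ is read as $0$.

Put $\|M\|_F=\overline{[\![M]\!]_F}$ and $O(M)=\overline{\varepsilon(M)}$. By the definition of degree,
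$$O(M)=\sum_Fs^{\delta^+(F)}\|M\|_F=\sigma\sum_{\pi\text{ optimal for }M}t^{i(\pi)}u^{j(\pi)}s^{\delta(\pi)}.\tag{2}$$

*Head contexts* and *neutral terms* are given by
$$\begin{aligned}
H&::=\square\mid HN\mid W_x(H)\mid C_x^{y,z}(H),\\
I&::=x\mid IN\mid W_x(I)\mid C_x^{y,z}(I)\mid I[x:=N]\quad(x\notin fv(I)).
\end{aligned}$$
The terms $N$ used in building $I$ are its *side terms*.

**Lemma 11 (Computing $O$).**

1. *$O(x)=\sigma$, $\ \|W_x(M)\|=\|C_x^{y,z}(M)\|=\|M\|$, and $O(\lambda x.M)=O(M)$.*
2. *$\|(\lambda x.M)N\|=t\,\|M[x:=N]\|$. If $x\notin fv(M)$, then $\|M[x:=N]\|=O(N)\|M\|$.*
3. *If $\|M\|=p\|M'\|$, then $O(H\langle M\rangle)=p\,O(H\langle M'\rangle)$.*
4. *If $I$ has side terms $N_1,\dots,N_k$, of which $r$ are arguments of applications, then $O(I)=\sigma\,((t+u)s)^r\prod_iO(N_i)$.*

*Proof.* (1) We have $O(x)=\sigma\sum_Fs^{\delta^+(F)+\delta^-(F)}=\sigma$, because an atom contributes $1$. Weakening and contraction then follow from Lemma 5. For abstraction, let $q_F=(1+s^\infty\varepsilon(x))[\![M]\!]^x_F$, so that $\overline{q_F}=\|M\|_F$. Applying (1) to the family $P_G=s^{\delta^-(G)}$ gives
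$$O(\lambda x.M)=\sum_Fs^{\delta^+(F)}\,\overline{\sum_A s^{\delta^-(A)}\mathrm{cf}_{x,A}(q_F)}=\sum_Fs^{\delta^+(F)}\,\overline{q_F}=O(M).$$

(2) Apply $p\mapsto\overline p$ to Lemmas 6(1) and 5.

(3) The formula for application is linear in the function. With point 1, induction on $H$ gives $\|H\langle M\rangle\|=p\|H\langle M'\rangle\|$. Now use (2).

(4) Suppose that $\|I\|_F=p\,s^{\delta^-(F)}$ for all $F$, as holds for a variable with $p=\sigma$. Then
$$\|IN\|_F=\sum_{A,w}w\,p\,s^{1+\delta^+(A)+\delta^-(F)}\,\overline{[\![N]\!]_A}=p\,(t+u)s\,O(N)\,s^{\delta^-(F)}.$$
A void substitution multiplies $p$ by $O(N)$, and weakening and contraction leave $p$ unchanged. Conclude by induction and (2). ∎

### 5.2. Choosing a step

**Lemma 12 (Progress).** *In each calculus, every term $M$ satisfies one of the following.*

- *(a) $M$ is $\lambda x.P$, $W_x(P)$ or $C_x^{y,z}(P)$.*
- *(b) $M$ is neutral.*
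- *(c) There is a step $M\to M'$ with $O(M)=t^eO(M')$.*
- *(d) There is a step $M\to M'$ erasing a proper subterm $N$, with $O(M)=t^eO(N)O(M')$. The same rule still leads to $M'$ if $N$ is reduced first.*

*In $\lambda S$, case (d) is not needed, and (c) uses only $\mathsf B$ and $\mathsf S$.*

*Proof.* Assume that (a) fails. Write $M=H\langle h\rangle$, where $h$ is a variable, an abstraction or a substitution. If $h$ is a variable, (b) holds. In the other cases we use Lemma 11(3) to pass from a redex in a head context to the whole term.

*Abstraction.* Since (a) fails, $H$ contains an application. Taking the innermost one, write $M=H'\langle J\langle\lambda x.P\rangle\,N\rangle$, where $J$ is a stack of weakenings and contractions.

Suppose that $J$ is empty. In the explicit calculi, a $\mathsf B$-step gives (c) by Lemma 11(2). In the pure calculus, a $\beta$-step gives (c) if $x\in fv(P)$, by Lemmas 11(2) and 6(2). Otherwise it gives (d), by Lemma 11(2).

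If $J$ starts with a weakening, apply $\mathsf{WApp1}$. Otherwise $J$ starts with a run of contractions, and the last of these has an abstraction or a weakening as its body. Apply $\mathsf{CAbs}$, $\mathsf{Cross}$ or $\mathsf{Merge}$ there, exchanging the two superscripts if necessary. Rule $\mathsf{Merge}$ preserves $\|\cdot\|$ by Lemma 11(1), and the other rules are conservative. So (c) holds.

*Substitution.* Let $h=P[x:=N]$. Write $P=K\langle Q\rangle$, where $K$ is a maximal stack of frames $\square[y:=R]$ with $x\notin fv(R)$ and $C_w^{y,z}(\square)$ with $w\ne x$. The equations give
$$P[x:=N]\equiv K\langle Q[x:=N]\rangle,$$
and $K$ binds no free variable of $N$. By maximality, $Q$ is a variable, an abstraction, an application, a weakening, a contraction on $x$, or a substitution with $x$ free in its argument. Hence $Q[x:=N]$ is a redex, either of a conservative rule or of $\mathsf W$.

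In $\lambda S$, if $h$ has an $\mathsf S$-step anywhere, then (c) holds. We claim that a substitution $P[x:=N]$ with no $\mathsf S$-step is neutral, which gives (b). Indeed, the redex above must then be a $\mathsf W$-redex. So $Q$ is a variable other than $x$, and $x\notin fv(P)$. The term $P$ is a variable or a smaller substitution with no $\mathsf S$-step, and the claim follows by induction.

In $\lambda lxr$, a conservative redex gives (c). Otherwise $Q=W_x(Q')$, and $h$ reduces to $h'=K\langle W_{fv(N)}(Q')\rangle$. Since $K$ binds no free variable of $N$,
$$[\![h]\!]=\varepsilon(N)\,[\![K\langle Q'\rangle]\!],\qquad [\![h']\!]=\Big(\prod_{v\in fv(N)}\varepsilon(v)\Big)[\![K\langle Q'\rangle]\!].$$
Thus $\|h\|=O(N)\|h'\|$. Reducing $N$ does not change $fv(N)$, so (d) holds. ∎

### 5.3. The induction

**Theorem 13 (Completeness).** *If $M$ is strongly normalising, there are $a,b\in\mathbb N$ such that*
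$$O(M)=\sigma\,t^b\,((t+u)s)^a$$
*and some reduction from $M$ has $b$ steps of $\beta$ or $\mathsf B$. In $\lambda S$, this reduction uses only $\mathsf B$ and $\mathsf S$.*

*Proof.* We use lexicographic induction on the height of the well-founded reduction tree of $M$ and the size of $M$. This pair decreases for reducts and for proper subterms. Follow the cases of Lemma 12.

(a) We have $O(M)=O(P)$ by Lemma 11(1). Keep the numbers and the reduction for $P$.

(b) By Lemma 11(4), take $a=r+\sum_ia(N_i)$ and $b=\sum_ib(N_i)$. Reduce the side terms one after another.

(c) Take $a=a(M')$ and $b=e+b(M')$. Make the step, then follow the reduction for $M'$.

(d) Take $a=a(N)+a(M')$ and $b=b(N)+e+b(M')$. Reduce $N$, erase it, then follow the reduction for $M'$. ∎

## 6. Complexity results

*Proof of Theorem 1.* Theorem 10 shows that a typable term is strongly normalising, with $\ell(M)\le i(\pi)\le n$. Conversely, let $M$ be strongly normalising, and take $a,b$ from Theorem 13. Then $O(M)$ is not empty, so $M$ is typable. This proves point 1.

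Compare Theorem 13 with (2). Every monomial of $O(M)$ has total degree $a+b$ in $t,u$, and degree at least $a$ in $s$. So every optimal tree has $n=a+b$ and degree at least $a$.

Moreover, $t^bu^as^a$ belongs to $O(M)$. It comes from an optimal tree $\pi$ with $i(\pi)=b$ and degree at most $a$. Hence $\pi$ is principal and $d=a$. Theorem 10 applied to $\pi$ gives $\ell(M)\le b$, and Theorem 13 gives $\ell(M)\ge b$. Therefore
$$n=\ell(M)+d,$$
which proves point 2. The reduction built in Theorem 13 attains $\ell(M)$, and in $\lambda S$ it uses only $\mathsf B$ and $\mathsf S$.

It remains to identify $d$ in $\lambda S$. Set $t=1$ and delete the monomials containing $s^\infty$. This commutes with the operations of Lemma 5, and makes $\mathsf B$ conservative by Lemma 6(1). So the least exponent $a$ of $s$ in $O(M)$ is invariant under $\mathsf B,\mathsf S$-reduction. On a $\mathsf B,\mathsf S$-normal form, the induction of Theorem 13 meets only cases (a) and (b), where $a$ counts each application once. This proves point 3. ∎

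**Example 14.** Take $M=\lambda x.(\lambda y.z)(xx)$. Then
$$O(M)=O((\lambda y.z)(xx))=t\,O(xx)\,O(z)=\sigma\,t\,(t+u)s.$$
Thus $n=2$, $d=1$ and $\ell(M)=1$. The degree accounts for the application $xx$, although it is erased and does not appear in the normal form.

## 7. Conclusion

The series $\varepsilon(N)$ has two roles: it is the factor contributed by an erased argument, and it enumerates the optimal trees of a whole term. This is why erasure needs no separate theory. It simply multiplies two instances of the formula in Theorem 13.

The proof also gives a measure that does not mention optimality or degrees. In all three calculi, for a strongly normalising term $M$, the number $\ell(M)$ is the minimum of $i(\pi)$ over all marked trees $\pi$ for $M$.

## Appendix A. Termination of $\mathsf S,\mathsf W$ in $\lambda S$

The following is a variant of the polynomial argument in [BG13]. Assign to each term an affine form in its variables, with coefficients in $\mathbb N$:
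$$f(x)=x,\qquad f(MN)=f(M)+f(N),\qquad f(\lambda x.M)=f(M)|_{x=0},$$
$$f(M[x:=N])=f(M)|_{x=0}+\max(1,m)\,g(N).$$
Here $m$ is the coefficient of $x$ in $f(M)$, and $g(N)=1+f(N)+\sum_{v\in fv(N)}v$. A variable has a positive coefficient exactly when it is free.

Write $f>f'$ if $f\ge f'$ coefficientwise and the constant term of $f$ is strictly larger. Every term constructor preserves $=$ and $>$ in each argument.

The equation and $\mathsf S_2$–$\mathsf S_5$ preserve $f$. Rules $\mathsf W$ and $\mathsf S_1$ strictly decrease it. For $\mathsf S_6$ and $\mathsf S_7$, the two sides differ only in replacing a positive multiple of $g(M_2)|_{x=g(N)}$ by the same multiple of $g(M_2[x:=N])$. Since $x\in fv(M_2)$,
$$g(M_2)|_{x=g(N)}-g(M_2[x:=N])\ \ge\ g(N)-\textstyle\sum_{v\in fv(N)}v\ =\ 1+f(N).$$
So these rules strictly decrease $f$ as well.

An infinite $\mathsf S,\mathsf W$-reduction would therefore eventually use only $\mathsf S_2$–$\mathsf S_5$. Define
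$$c(x)=2,\quad c(\lambda x.M)=c(M)+1,\quad c(MN)=c(M)+c(N)+1,\quad c(M[x:=N])=c(M)\,c(N).$$
This integer is at least $2$, is invariant under the equation, and strictly decreases under $\mathsf S_2$–$\mathsf S_5$ in any context. Hence no infinite $\mathsf S,\mathsf W$-reduction exists. ∎
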